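\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\fix}{\mathrm{fix}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Surface pressure of the planar spin glass]{Surface pressure of the planar Edwards--Anderson spin glass at every positive temperature}
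\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional Edwards--Anderson spin glass has a surface pressure at every positive temperature. For independent symmetric couplings with finite variance, the expected logarithm of the partition function of an $L\times L$ square is $pL^2+4\tau L+o(L)$ under free, fixed and periodic boundary conditions. The constant $\tau$ is strictly negative in the free case and zero on the torus. The difference between two boundary conditions follows this expansion sample by sample. Convergence of the surface term was previously known only at high temperature or in the presence of correlation inequalities. Our method does not reach zero temperature or higher dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
We first recall the model and what is known about its free energy. The new results are stated in Subsection~\ref{sub:results}.

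\subsection{The model}
The spin glass of Edwards and Anderson~\cite{ea75} is the Ising model with random couplings of both signs. It is convenient to define it on an arbitrary finite graph $G$, some of whose vertices may be \emph{frozen}. A frozen vertex carries a spin $\pm1$ that is prescribed in advance and does not depend on the couplings. The edges carry i.i.d.\ real random variables $J_e$. At inverse temperature $\beta\in(0,\infty)$ the partition function is
\[
Z(G):=\sum_{\sigma}\exp\Bigl(\beta\sum_{e}J_e\sigma_e\Bigr),
\]
where $\sigma$ ranges over all assignments of $\pm1$ to the vertices that are not frozen, and $\sigma_e:=\sigma_x\sigma_y$ for $e=\{x,y\}$.

The basic example is the rectangle $\{1,\ldots,a\}\times\{1,\ldots,b\}$ with its nearest neighbor edges. In the horizontal direction we impose one of three boundary conditions. The \emph{free} condition ($\fr$) adds nothing. The \emph{periodic} condition ($\per$) adds an edge between $(a,y)$ and $(1,y)$ for every $y$. The \emph{fixed} condition ($\fix$) joins each of the vertices $(1,y)$ and $(a,y)$ to a new frozen vertex. The same three choices are available in the vertical direction. We write $Z^{i,j}_{a,b}$ for the partition function with horizontal condition $i$ and vertical condition $j$. The couplings inside the rectangle are the same for all $i,j$.

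\subsection{Bulk pressure}
If the couplings are integrable, the limit
\begin{equation}\label{eq:p}
p:=\lim_{L\to\infty}\frac{1}{L^2}\,\E\log Z^{i,j}_{L,L}
\end{equation}
exists and does not depend on $i,j$ (see for example Contucci, Giardin\`a and Pul\'e~\cite{cgp04}). It is called the quenched pressure. The proof cuts a large square into smaller ones and bounds the effect of each deleted edge by $\beta|J_e|$. The same argument gives
\begin{equation}\label{eq:crude}
\E\log Z^{i,j}_{L,L}=pL^2+O(L).
\end{equation}
For Gaussian couplings, Wehr and Aizenman~\cite{wa90} showed that the variance of $\log Z$ is of the order of the volume. In the plane, therefore, the error term in \eqref{eq:crude} is as large as the random fluctuations.

\subsection{Surface terms}
The next question is whether the error term in \eqref{eq:crude}, divided by the perimeter, has a limit. This limit is the \emph{surface pressure}. For ferromagnets its existence goes back to Fisher and Caginalp~\cite{fc77}, whose argument rests on correlation inequalities.

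The surface pressure of the Gaussian spin glass was studied by Contucci and Graffi~\cite{cg04}. They expressed it as an integral of the bond overlap at the boundary, bounded it uniformly in the volume, and found its leading behavior at high temperature. On the Nishimori line the couplings have a ferromagnetic bias tied to the temperature, and correlation inequalities are available again. There Contucci, Morita and Nishimori~\cite{cmn06} proved convergence of the related pressure of adjacency between boxes. Recently Wang, Zhu and Chueng~\cite{wzc26} obtained the surface free energy in the Dobrushin uniqueness regime.

As far as we know, no convergence result covers the spin glass with symmetric couplings at low temperature. The obstacle is that the free energy of a row of bonds is determined by the Gibbs state near that row. Without monotonicity or decay of correlations, this state might keep changing as the opposite side of the box moves away.

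\subsection{Our results}\label{sub:results}
We work with the following class of coupling distributions.

\begin{defn}
A probability law on $\mathbb R$ is \emph{admissible} if it is symmetric about $0$ and has second moment $1$.
\end{defn}

The value of the second moment is a normalization that can be absorbed in $\beta$. The Gaussian model, the $\pm J$ model and their diluted versions are all included. Throughout the paper the law of the couplings is admissible and $\beta\in(0,\infty)$ is arbitrary. We put
\[
\eps(n):=\Bigl(\frac{\log\log n}{\log n}\Bigr)^{1/2},\qquad n\ge16 .
\]
Our main result is that the surface pressure exists.

\begin{theorem}\label{thm:main}
There are numbers $\tau_\fr$ and $\tau_\fix$, depending only on $\beta$ and the law of the couplings, with the following property. Set $\tau_\per:=0$. Then for all $i,j\in\{\fr,\per,\fix\}$ and all $a,b\ge256$,
\[
\bigl|\E\log Z^{i,j}_{a,b}-pab-2\tau_ib-2\tau_ja\bigr|\le C(a+b)\,\eps(\min\{a,b\}),
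\]
where $C$ depends only on $\beta$. In particular, $\E\log Z^{\per,\per}_{L,L}=pL^2+o(L)$.
\end{theorem}

Since the couplings are symmetric, antiperiodic conditions have the same law as periodic ones and are covered too. Theorem~\ref{thm:main} will be derived from Theorem~\ref{thm:gap}, which computes the effect of inserting a row of bonds into an arbitrary graph.

In a single sample the surface term is hidden by the fluctuations of the bulk. These fluctuations cancel when two boundary conditions are compared.

\begin{theorem}\label{thm:sample}
In the setting of Theorem~\ref{thm:main},
\[
\E\bigl|\log Z^{i,j}_{a,b}-\log Z^{\fr,\fr}_{a,b}-2(\tau_i-\tau_\fr)b-2(\tau_j-\tau_\fr)a\bigr|
\le C(a+b)\,\eps(\min\{a,b\}).
\]
\end{theorem}

We have no formula for $\tau_\fr$, but the next result shows that it never vanishes.

\begin{proposition}\label{prop:tau}
Let $J_0,\ldots,J_3$ be independent couplings, and let
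\[
\gamma:=\frac12\,\E\log\Bigl(1+\frac{\sinh^2(\beta J_0)}{\cosh^2(\beta(|J_1|+|J_2|+|J_3|))}\Bigr)>0 .
\]
Then $-\frac12\E\log\cosh(\beta J_0)\le\tau_\fr\le-\frac12\gamma$.
\end{proposition}

The same constant governs domains other than rectangles. For $\Lambda\subset\Z^2$, let $Z(\Lambda)$ be the partition function of the induced subgraph, and let $|\partial\Lambda|$ be the number of edges of $\Z^2$ with exactly one endpoint in $\Lambda$.

\begin{corollary}\label{cor:shape}
Let $I\subset\Z^2$ be finite, $L\ge256$, and $\Lambda:=\bigcup_{z\in I}(Lz+\{1,\ldots,L\}^2)$. Then
\[
\bigl|\E\log Z(\Lambda)-p|\Lambda|-\tau_\fr|\partial\Lambda|\bigr|\le C|I|\,L\,\eps(L).
\]
\end{corollary}

The constant $C$ grows with $\beta$, and we obtain nothing at zero temperature. Numerical studies of the ground state energy do exhibit an edge term (see Campbell, Hartmann and Katzgraber~\cite{chk04}), and we expect the following.

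\begin{conj}
For every admissible law, Theorem~\ref{thm:main} holds with error $o(a+b)$, as $\min\{a,b\}\to\infty$, when $\log Z$ is replaced by $\max_\sigma\sum_eJ_e\sigma_e$.
\end{conj}

The existence of the surface pressure at low temperature in dimension three or more also remains open.

\subsection{Domain walls}
The proof compares two systems that share the couplings in a wide strip and differ arbitrarily outside it. We show that the parts of the two systems to the right of the strip can be exchanged at a cost that is negligible compared with the length of the strip. No uniqueness of the Gibbs state is assumed or proved.

The bonds on which two spin configurations disagree form \emph{domain walls} in the dual lattice. The two configurations can be interchanged along a wall without changing their total energy. This is the mechanism of the switching lemma of Griffiths, Hurst and Sherman~\cite{ghs70} and Aizenman~\cite{a82}, and of the cluster swaps of van den Berg~\cite{vdb93}, Houdayer~\cite{h01} and Sheffield~\cite{s05}. The exchange succeeds except for at most one defect for each cluster of walls that crosses the strip.

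Two further ideas remove the defects. First, a quantitative form of the argument of Burton and Keane~\cite{bk89} shows that crossing clusters are few. Arguments of this type were applied to the walls between planar ground states by Newman and Stein~\cite{ns01}. Second, the defects amount to reversing the signs of some couplings along a line. For symmetric couplings, a reversal chosen in advance changes the free energy only by the square root of the length of the line, a classical observation (see~\cite{ns92}). Our reversal depends on the couplings, but it has so few sign changes that all the candidates can be controlled simultaneously.

\subsection{Comparison with the ferromagnet}
The exchange is impossible in the ferromagnet at low temperature. Give one system plus spins on both sides of the strip, and the other minus spins. After the exchange, each system must contain an interface running along the whole strip. Crossing clusters are few here as well, but reversing a line of couplings is expensive. The symmetry of the spin glass thus takes the place that correlation inequalities have in~\cite{fc77}.

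\subsection{Structure of the paper}
Section~\ref{sec:gen} states a result for general graphs and the exchange estimate behind it. Section~\ref{sec:mean} collects elementary bounds. In Section~\ref{sec:cross} we bound the number of crossing clusters, and in Section~\ref{sec:exchange} we prove the exchange estimate. The general result is proved in Section~\ref{sec:gap}. The results of this introduction are deduced from it in Section~\ref{sec:rect}.

\section{Generalization}\label{sec:gen}
From now on $C$ denotes a finite constant that depends only on $\beta$ and may change from line to line. The same applies to the constants in $O(\cdot)$. The function $\eps$ is decreasing and satisfies $(\log n)^{-1/2}\le\eps(n)\le1$. Also $\eps(\lfloor\sqrt n\rfloor)\le2\eps(n)$ for $n\ge256$.

The \emph{strip} of width $w$ and length $b$ is the grid graph
\[
S:=\{0,\ldots,w\}\times\{1,\ldots,b\}.
\]
Its columns are numbered $0,\ldots,w$ from left to right.

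\begin{defn}\label{def:gap}
Suppose that $G$ contains two vertex-disjoint copies $S_1,S_2$ of $S$ without frozen vertices. Call column $0$ of $S_1$ and column $w$ of $S_2$ the \emph{outer} columns. Call column $w$ of $S_1$ and column $0$ of $S_2$ the \emph{facing} columns. An edge of $G$ is \emph{exceptional} if it is not an edge of $S_1$ or $S_2$ and has an endpoint in $S_1\cup S_2$ outside the outer columns. We say that $G$ has a \emph{gap} of width $w$ and length $b$ if there are at most $4w$ exceptional edges.
\end{defn}

In our applications the exceptional edges leave the top and bottom rows of the strips. A gap can be closed in two ways. The graph $G^\per$ is obtained by adding $b$ edges that join the facing columns row by row. The graph $G^\fix$ is obtained by joining each of the $2b$ vertices of the facing columns to a new frozen vertex. The new edges receive independent couplings. The free energy gained in either way does not depend, to leading order, on the rest of the graph.

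\begin{theorem}\label{thm:gap}
There are numbers $\kappa_\per,\kappa_\fix$, depending only on $\beta$ and the law of the couplings, with the following property. If $G$ has a gap of width $w$ and length $b$, where $16\le w\le\sqrt b$, then for $i\in\{\per,\fix\}$,
\[
\E\bigl|\log Z(G^i)-\log Z(G)-\kappa_ib\bigr|\le Cb\,\eps(w).
\]
\end{theorem}

We now state the exchange estimate. Let $E_S$ consist of all horizontal edges of $S$ and the vertical edges in columns $1,\ldots,w-1$. Let $\Omega:=\{-1,1\}^b$. For $\sigma\in\{-1,1\}^S$, let $\sigma_L,\sigma_R\in\Omega$ be the restrictions of $\sigma$ to columns $0$ and $w$. The transfer matrix of the strip is
\[
T(\alpha,\omega):=\sum_{\sigma:\ \sigma_L=\alpha,\ \sigma_R=\omega}\exp\Bigl(\beta\sum_{e\in E_S}J_e\sigma_e\Bigr),\qquad\alpha,\omega\in\Omega .
\]
For a function $\Phi:\Omega^4\to(0,\infty)$ define
\begin{align}
Z_\Phi&:=\sum_{\alpha,\omega,\alpha',\omega'}\Phi(\alpha,\omega,\alpha',\omega')\,T(\alpha,\omega)T(\alpha',\omega')\notag\\
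&\phantom{:}=\sum_{\sigma,\sigma'}\Phi(\sigma_L,\sigma_R,\sigma'_L,\sigma'_R)\exp\Bigl(\beta\sum_{e\in E_S}J_e(\sigma_e+\sigma'_e)\Bigr).\label{eq:ZPhi}
\end{align}
This is the partition function of two copies of the strip with identical couplings, and $\Phi$ represents everything outside them. Interchanging the two right ends replaces $\Phi$ by
\[
\Phi^\sharp(\alpha,\omega,\alpha',\omega'):=\Phi(\alpha,\omega',\alpha',\omega).
\]

\begin{proposition}\label{prop:exchange}
Let $16\le w\le b$. For every nonrandom $\Phi:\Omega^4\to(0,\infty)$,
\[
\E\bigl|\log Z_\Phi-\log Z_{\Phi^\sharp}\bigr|\le Cb\,\eps(w).
\]
\end{proposition}

The constant does not depend on $\Phi$. By conditioning, the bound therefore holds for every random $\Phi$ that is independent of $(J_e)_{e\in E_S}$.

\section{Estimates for the mean}\label{sec:mean}
We will use two standard inequalities (see~\cite[Chapters 3 and 6]{blm13}). Let $g$ be a function of independent random variables $X_1,\ldots,X_k$, and let $g_l$ be its value when $X_l$ is replaced by an independent copy. The Efron--Stein inequality states that $\var(g)\le\frac12\sum_l\E(g-g_l)^2$. The bounded differences inequality states that, if changing $X_l$ alone never changes $g$ by more than $c_l$, then
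\begin{equation}\label{eq:bd}
\E\, e^{\lambda(g-\E g)}\le\exp\Bigl(\frac{\lambda^2}{8}\sum_lc_l^2\Bigr)\quad\text{for all }\lambda\in\mathbb R .
\end{equation}

\begin{lemma}\label{lem:basic}
If $G'$ is obtained from $G$ by deleting $k$ edges, then $\E|\log Z(G)-\log Z(G')|\le\beta k$. If $G$ has $k$ edges, then $\var(\log Z(G))\le\beta^2k$.
\end{lemma}
\begin{proof}
The function $\log Z(G)$ is $\beta$-Lipschitz in each coupling, and deleting an edge is the same as setting its coupling to zero. The first claim follows since $\E|J_e|\le1$. The second follows from the Efron--Stein inequality.
\end{proof}

\begin{lemma}\label{lem:fekete}
Suppose that $|v(x+y)-v(x)-v(y)|\le\eta$ for all integers $x,y\ge1$. Then $v(x)/x$ has a finite limit $\ell$, and $|v(x)-\ell x|\le\eta$ for all $x\ge1$.
\end{lemma}
\begin{proof}
The sequence $v+\eta$ is subadditive and $v-\eta$ is superadditive. By Fekete's lemma, $v(x)/x$ converges to $\inf_x(v(x)+\eta)/x$ and also to $\sup_x(v(x)-\eta)/x$.
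\end{proof}

Write $P(a,b):=\E\log Z^{\fr,\fr}_{a,b}$, and note that $P(a,b)=P(b,a)$. By Lemma~\ref{lem:basic}, the sequence $a\mapsto P(a,b)$ satisfies the hypothesis of Lemma~\ref{lem:fekete} with $\eta=\beta b$. Hence the limit
\begin{equation}\label{eq:psi}
\psi(b):=\lim_{a\to\infty}\frac{P(a,b)}{a}
\end{equation}
exists, and $|P(a,b)-a\psi(b)|\le\beta b$. Cutting between two rows shows in the same way that $\psi$ satisfies the hypothesis with $\eta=\beta$. Thus $\psi(b)/b$ converges, and its limit is the number $p$ of \eqref{eq:p}.

The last lemma of this section is needed only for Proposition~\ref{prop:tau}.

\begin{lemma}\label{lem:gain}
Let $x\ne y$ be vertices of $G$, where $x$ is not frozen and has degree at most three. Let $G+e$ be the graph with a new edge $e=\{x,y\}$. Then
\[
\gamma\le\E\log Z(G+e)-\E\log Z(G)\le\E\log\cosh(\beta J_0).
\]
\end{lemma}
\begin{proof}
Let $r$ be the Gibbs average of $\sigma_x\sigma_y$ in $G$. Then $Z(G+e)/Z(G)=\cosh(\beta J_e)+r\sinh(\beta J_e)$. Since $J_e$ is symmetric and independent of $r$, the expected logarithm of this ratio equals
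\[
\tfrac12\,\E\log\bigl(1+(1-r^2)\sinh^2(\beta J_e)\bigr).
\]
The upper bound follows from $1-r^2\le1$. Conditioning on all spins other than $\sigma_x$ shows that $|r|\le\tanh(\beta\sum_f|J_f|)$, where $f$ ranges over the edges of $G$ at $x$. This gives the lower bound.
\end{proof}

\section{Upper bound for the number of crossing clusters}\label{sec:cross}
A \emph{face} of $S$ is one of its unit squares. The faces form $w$ columns and $b-1$ rows. We use the following dual graph. It has a vertex for every face, and a \emph{terminal} vertex for every edge on the perimeter of $S$. An edge of $S$ not on the perimeter corresponds to a dual edge joining the two faces that it borders. An edge on the perimeter corresponds to a dual edge joining its face to its terminal. Thus terminals have degree one, and there are $2w+2(b-1)$ of them. The terminals of the vertical edges in columns $0$ and $w$ are called \emph{left} and \emph{right} terminals respectively. We identify edges of $S$ with their duals.

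Given $\sigma,\sigma'\in\{-1,1\}^S$, let $q:=\sigma\sigma'$ be their pointwise product. Let $W=W(q)$ be the spanning subgraph of the dual graph formed by the edges with $q_e=-1$. Note that
\begin{equation}\label{eq:wall}
\sigma_e+\sigma'_e=0\quad\text{for every }e\in W .
\end{equation}
Every face has even degree in $W$, because the product of $q_e$ around a face is $1$. A \emph{cluster} is a component of $W$ with at least one edge. It is \emph{crossing} if it contains both a left and a right terminal. Let $N=N(q)$ be the number of crossing clusters, so that $N<b$.

Let $\mu$ be the probability measure on pairs $(\sigma,\sigma')$ whose weights are the summands in \eqref{eq:ZPhi}. Let $\langle\cdot\rangle$ denote expectation under $\mu$.

\begin{proposition}\label{prop:cross}
For $16\le w\le b$ and every nonrandom $\Phi$, we have $\E\langle N\rangle\le Cb/\log w$.
\end{proposition}

We need one more definition. Call a set $F$ of faces \emph{branching} if both of the following hold:
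\begin{enumerate}
\item[(a)] the subgraph of $W$ induced on $F$ is connected;
\item[(b)] the graph $W\setminus F$, obtained by deleting the vertices of $F$, has at least three components that contain a terminal and are joined to $F$ by an edge of $W$.
\end{enumerate}
The next lemma is the counting step of Burton and Keane~\cite{bk89}. We prove it at the end of the section.

\begin{lemma}\label{lem:branch}
In a family of pairwise disjoint sets of faces, the number of branching sets is at most the number of terminals.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Let $m:=\lfloor\log w/(2\log4+40\beta)\rfloor$, so that
\begin{equation}\label{eq:m}
4^me^{20\beta m}\le\sqrt w .
\end{equation}
If $m<3$, then $w\le C$ and the bound $N<b$ suffices. We therefore assume that $m\ge3$. In this case $C^{-1}\log w\le m\le\log w$.

A \emph{block} is an array of faces with three columns and $m$ rows. Place disjoint blocks in the strip, in $n_1:=\lfloor w/3\rfloor\ge w/4$ vertical stacks of $n_2:=\lfloor(b-1)/m\rfloor$ blocks each. For a given block we use the following notation.
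\begin{itemize}
\item $F$ is the set of its faces other than the four corner faces. We also use $F$ to label the block.
\item $U$ is the set of the $2(m-1)$ vertices of $S$ in its interior.
\item $h_F$ is the sum of $|J_e|$ over the $5m-3$ edges of $S$ that have an endpoint in $U$.
\item $N_F$ is the number of crossing clusters that contain a face of its middle column. Clearly $N_F\le m$.
\end{itemize}

\medskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:fe}
\mu(N_F\ge7)\le4^me^{2\beta h_F}\,\mu(F\text{ is branching}).
\end{equation}
Take a pair $(\sigma,\sigma')$ with $N_F\ge7$. Modify $\sigma$ on $U$ so that $q(x,y)=(-1)^{x+y}$ there. We show that $F$ is branching afterwards.

All edges of $S$ with both endpoints in $U$ now belong to $W$. Their duals connect the faces of the middle column to each other, and connect every other face of $F$ to the middle column. So (a) holds.

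The modification affects only edges with an endpoint in $U$. Each such edge borders two faces of the block. At least one of them lies in $F$, because no two corner faces are adjacent. Hence $W\setminus F$ is unchanged, and so is every edge from $F$ to a dual vertex outside the block.

Before the modification, at least three crossing clusters met $F$ and contained none of the four corner faces. In each of them take a shortest path from a terminal to $F$. The last edge of this path joins $F$ to a dual vertex outside the block, so it survives the modification. The rest of the path lies in $W\setminus F$. The three paths come from different clusters, so they lie in different components of $W\setminus F$. Thus (b) holds.

The set $U$ does not meet columns $0$ and $w$, so the factor $\Phi$ in \eqref{eq:ZPhi} is unaffected. The weight of the pair is therefore multiplied by at least $e^{-2\beta h_F}$. Each modified pair arises from at most $2^{|U|}\le4^m$ pairs. This proves \eqref{eq:fe}.

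\medskip\noindent\textbf{Step 2.} A crossing cluster contains a face in every column of faces. Fix a stack. Fewer than $m$ faces of its middle column are left uncovered by its blocks, and $N_F\le6+m\mathbf 1\{N_F\ge7\}$. Summing over the stack and then averaging over the stacks, we get
\[
\langle N\rangle\le m+6n_2+\frac m{n_1}\sum_F\mu(N_F\ge7),
\]
where the sum is over all $n_1n_2$ blocks.

If $h_F>10m$, we bound the summand by $1$. Otherwise we use \eqref{eq:fe} and \eqref{eq:m}. There are at most $4b$ terminals, so Lemma~\ref{lem:branch} gives
\[
\sum_F\mu(N_F\ge7)\le\#\{F:h_F>10m\}+4b\sqrt w .
\]
The mean and the variance of $h_F$ are both at most $5m$. By Chebyshev's inequality, $\pr(h_F>10m)\le1/(5m)$. Since $n_2\le b/m$ and $n_1\ge w/4$, we obtain
\[
\E\langle N\rangle\le m+\frac{7b}{m}+\frac{16bm}{\sqrt w}.
\]
Each term is at most $Cb/\log w$, because $m$ is comparable to $\log w$ and $w\le b$.
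\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Choose a spanning tree inside each branching set, which is possible by (a). These trees are disjoint, so they can be extended to a forest $\mathcal F$ that has the same components as $W$. Let $\mathcal F'$ be the union of the paths in $\mathcal F$ that join two terminals. Every leaf of $\mathcal F'$ is a terminal, and a forest has no more vertices of degree at least three than it has leaves. So it is enough to find such a vertex of $\mathcal F'$ in each branching set $F$.

By (b), there are terminals $z_1,z_2,z_3$ that lie in the component of $W$ containing $F$ but in three different components of $W\setminus F$. Let $v$ be the common vertex of the three paths of $\mathcal F$ between them.

Suppose that $v\notin F$. Then at least two of the $z_k$ are outside the component of $v$ in $W\setminus F$. The paths of $\mathcal F$ from $v$ to these two terminals both meet $F$, and they share only the vertex $v$. Together with the spanning tree of $F$ they create a cycle in $\mathcal F$, which is impossible.

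Hence $v\in F$. In particular $v$ is not a terminal, so it has degree at least three in $\mathcal F'$.
\end{proof}

\section{Proof of Proposition~\ref{prop:exchange}}\label{sec:exchange}
The proof has three steps. We first exchange the right ends exactly, at the price of reversing the signs of some couplings. We then show that the reversal has little effect. Finally we balance the errors.

Let $e_y:=\{(0,y),(1,y)\}$ for $1\le y\le b$. For $t\in\Omega$, let $J^t$ be obtained from $J$ by replacing $J_{e_y}$ with $t_yJ_{e_y}$ for every $y$. Let $Z^t_\Phi$ be the partition function \eqref{eq:ZPhi} with couplings $J^t$. Write
\[
\|t\|:=\#\{1\le y<b:\ t_y\ne t_{y+1}\}
\]
for the number of sign changes of $t$. For $\theta\ge0$ define
\[
R_\theta:=\log\sum_{t\in\Omega}e^{-\theta\|t\|}Z^t_{\Phi^\sharp}-\log Z_{\Phi^\sharp}.
\]
The term $t\equiv1$ shows that $R_\theta\ge0$.

\subsection{Switching along the walls}

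\begin{lemma}\label{lem:s}
For every $q\in\{-1,1\}^S$ there is $s\in\{-1,1\}^S$ such that $s_e=1$ for every edge $e\notin W(q)$, $s_R=q_R$, and $\|s_L\|\le N(q)$.
\end{lemma}
\begin{proof}
Let $K$ be a cluster. Its faces have even degree and its terminals have degree one, so it contains an even number of terminals. Mark all the right terminals of $K$. If their number is odd, mark one further terminal of $K$.

Pair up the marked terminals and join each pair by a path in $K$. Let $D_K$ be the set of edges used an odd number of times by these paths. The vertices of odd degree in $D_K$ are exactly the marked terminals.

Let $D$ be the union of the sets $D_K$ over all clusters. Then $D\subset W$, and every face is bordered by an even number of edges of $D$. The faces generate all cycles of $S$. Hence there is $s\in\{-1,1\}^S$ such that $s_e=-1$ exactly for $e\in D$.

An edge on the perimeter belongs to $D$ exactly when its terminal is marked. In particular, $s$ and $q$ change sign across the same edges of column $w$. After replacing $s$ by $-s$ if necessary, we have $s_R=q_R$. A cluster has at most one marked left terminal, and it can have one only if it also contains a right terminal. Therefore $\|s_L\|\le N(q)$.
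\end{proof}

\begin{lemma}\label{lem:switch}
For all values of the couplings and all $\theta\ge0$,
\[
\log Z_\Phi-\log Z_{\Phi^\sharp}\le\theta\langle N\rangle+R_\theta .
\]
\end{lemma}
\begin{proof}
For each $q$ fix a function $s=s(q)$ as in Lemma~\ref{lem:s}, and put $t(q):=s_L$. Given $(\sigma,\sigma')$ with $\sigma\sigma'=q$, define
\[
(\tilde\sigma,\tilde\sigma'):=\begin{cases}(\sigma,\sigma')&\text{on column }0,\\(s\sigma,s\sigma')&\text{on columns }1,\ldots,w.\end{cases}
\]
Then $\tilde\sigma\tilde\sigma'=q$. So the map $(\sigma,\sigma')\mapsto(\tilde\sigma,\tilde\sigma')$ is its own inverse, and in particular it is injective.

The left ends are unchanged. Since $s_R=q_R$, we have $\tilde\sigma_R=\sigma'_R$ and $\tilde\sigma'_R=\sigma_R$. It follows that
\[
\Phi^\sharp(\tilde\sigma_L,\tilde\sigma_R,\tilde\sigma'_L,\tilde\sigma'_R)=\Phi(\sigma_L,\sigma_R,\sigma'_L,\sigma'_R).
\]

Write $t=t(q)$. If $e\in E_S$ is not one of the edges $e_y$, then $\tilde\sigma_e=s_e\sigma_e$. If $e=e_y$, then $\tilde\sigma_e=s(1,y)\sigma_e=t_ys_e\sigma_e$. The same identities hold for $\sigma'$. Thus for every $e\in E_S$,
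\[
J^t_e(\tilde\sigma_e+\tilde\sigma'_e)=J_es_e(\sigma_e+\sigma'_e)=J_e(\sigma_e+\sigma'_e).
\]
The last equality holds by \eqref{eq:wall}, since $s_e=-1$ only on $W$.

So the weight of $(\sigma,\sigma')$ in $Z_\Phi$ equals the weight of $(\tilde\sigma,\tilde\sigma')$ in $Z^{t(q)}_{\Phi^\sharp}$. Using injectivity and $\|t(q)\|\le N(q)$, we get
\[
Z_\Phi\,\langle e^{-\theta N}\rangle\le\sum_{t\in\Omega}e^{-\theta\|t\|}Z^t_{\Phi^\sharp}.
\]
By Jensen's inequality, $\langle e^{-\theta N}\rangle\ge e^{-\theta\langle N\rangle}$. Taking logarithms completes the proof.
\end{proof}

\subsection{Removing the sign reversal}
This is the only step in the proof of Proposition~\ref{prop:exchange} that uses the symmetry of the couplings.

\begin{lemma}\label{lem:twist}
For $\theta\ge0$ and $0<\lambda\le1$,
\[
\E R_\theta\le\frac{\log2+be^{-\lambda\theta}}{\lambda}+2\lambda\beta^2b .
\]
\end{lemma}
\begin{proof}
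By symmetry we may write $J_{e_y}=\xi_y|J_{e_y}|$, where $\xi$ is uniformly distributed on $\Omega$ and independent of the absolute values and of the remaining couplings. Let $\E_\xi$ denote expectation over $\xi$ alone.

Regard $\log Z_{\Phi^\sharp}$ as a function $g(\xi)$, and put $\bar g:=\E_\xi\, g(\xi)$. Then $\log Z^t_{\Phi^\sharp}=g(t\xi)$, and $t\xi$ is uniform on $\Omega$ for each $t$. Changing $\xi_y$ changes $g$ by at most $4\beta|J_{e_y}|$. With $V:=\sum_yJ_{e_y}^2$, inequality \eqref{eq:bd} gives
\[
\E_\xi\, e^{\lambda(g(t\xi)-\bar g)}\le e^{2\lambda^2\beta^2V}\quad\text{for every }t\in\Omega .
\]
For nonnegative numbers $x_t$ we have $(\sum_tx_t)^\lambda\le\sum_tx_t^\lambda$. Combining this with Jensen's inequality,
\begin{align*}
\E_\xi R_\theta&=\frac1\lambda\,\E_\xi\log\Bigl(\sum_te^{-\theta\|t\|+g(t\xi)-\bar g}\Bigr)^{\lambda}\\
&\le\frac1\lambda\log\sum_te^{-\lambda\theta\|t\|}\,\E_\xi\, e^{\lambda(g(t\xi)-\bar g)}
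\le\frac1\lambda\log\sum_te^{-\lambda\theta\|t\|}+2\lambda\beta^2V .
\end{align*}
The last sum equals $2(1+e^{-\lambda\theta})^{b-1}$, and $\E V=b$. The lemma follows.
\end{proof}

\subsection{Choosing the parameters}
The right side in Lemma~\ref{lem:switch} is nonnegative, so it also bounds the positive part of the left side. By Proposition~\ref{prop:cross} and Lemma~\ref{lem:twist},
\[
\E\bigl(\log Z_\Phi-\log Z_{\Phi^\sharp}\bigr)_+\le\frac{C\theta b}{\log w}+\frac{\log2+be^{-\lambda\theta}}\lambda+2\lambda\beta^2b .
\]
Take $\lambda:=\eps(w)$ and $\theta:=(\log\log w)/\lambda$. Then
\[
\frac\theta{\log w}=\eps(w),\qquad e^{-\lambda\theta}=\frac1{\log w}\le\eps(w)^2,\qquad\log2\le\frac{w}{\log w}\le b\,\eps(w)^2 .
\]
Hence the right side is at most $Cb\,\eps(w)$. Since $(\Phi^\sharp)^\sharp=\Phi$, the same bound applied to $\Phi^\sharp$ controls the negative part. This proves Proposition~\ref{prop:exchange}.\qed

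\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}
Throughout this section $16\le w\le\sqrt b$. This implies
\begin{equation}\label{eq:small}
w\le\sqrt{wb}\le b/\sqrt w\le b\,\eps(w).
\end{equation}
For positive random variables $X,X'$ we write $X\approx X'$ if $\E|\log X-\log X'|\le Cb\,\eps(w)$. All matrices below are indexed by $\Omega$ and have positive entries.

\subsection{Exchange across two strips}
Let $M,M'$ be matrices such that the pair $(M,M')$ is independent of the couplings in $T$. Take $\Phi(\alpha,\omega,\alpha',\omega'):=M(\omega,\alpha)M'(\omega',\alpha')$. Then $Z_\Phi=\tr(TM)\tr(TM')$ and $Z_{\Phi^\sharp}=\tr(TMTM')$. So Proposition~\ref{prop:exchange} gives
\begin{equation}\label{eq:trace}
\tr(TM)\tr(TM')\approx\tr(TMTM').
\end{equation}

\begin{lemma}\label{lem:two}
Let $T_1,T_2$ be the transfer matrices of two strips with independent couplings. Let $(A,A',B,B')$ be a quadruple of matrices independent of these couplings. Then
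\[
\tr(T_1AT_2B)\tr(T_1A'T_2B')\approx\tr(T_1A'T_2B)\tr(T_1AT_2B').
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:trace} with $T=T_1$, $M=AT_2B$ and $M'=A'T_2B'$. The left side is then $\approx$ to
\[
\tr(T_1AT_2BT_1A'T_2B')=\tr\bigl(T_2(BT_1A')\,T_2(B'T_1A)\bigr).
\]
Now apply \eqref{eq:trace} with $T=T_2$, $M=BT_1A'$ and $M'=B'T_1A$. This shows that the last trace is $\approx$ to $\tr(T_2BT_1A')\tr(T_2B'T_1A)$, which is the right side.
\end{proof}

\subsection{Reduction to the two strips}
Let $G$ have a gap of width $w$ and length $b$, and fix $i\in\{\per,\fix\}$. Let $H$ be the disjoint union of $S_1$ and $S_2$, with the couplings inherited from $G$. Define
\[
Y(w,b):=\log Z(H^i)-\log Z(H),
\]
where the edges added to $H$ have the same couplings and frozen spins as those added to $G$. The law of $Y(w,b)$ does not depend on the frozen spins, because their signs can be absorbed into the couplings. We claim that
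\begin{equation}\label{eq:local}
\E\bigl|\log Z(G^i)-\log Z(G)-Y(w,b)\bigr|\le Cb\,\eps(w).
\end{equation}

By Lemma~\ref{lem:basic} and \eqref{eq:small}, we may delete the exceptional edges from $G$ and $G^i$. Let $T_1,T_2$ be the transfer matrices of $S_1,S_2$. We define four more matrices.

The first two are functions of the spins $\omega$ on column $w$ of $S_1$ and $\alpha$ on column $0$ of $S_2$. Let $A'(\omega,\alpha)$ be the Boltzmann weight of the vertical edges in these two columns. Let $A(\omega,\alpha)$ be the weight of these edges together with the edges added in $G^i$.

The other two are functions of the spins $\omega$ on column $w$ of $S_2$ and $\alpha$ on column $0$ of $S_1$. Let $B'(\omega,\alpha)$ be the weight of the vertical edges in these two columns. Let $B(\omega,\alpha)$ be the weight of these edges together with all edges of $G$ that are not edges of $S_1$ or $S_2$, summed over the spins outside $S_1\cup S_2$ that are not frozen. This depends only on $(\omega,\alpha)$ because no exceptional edge remains.

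With these definitions,
\begin{align*}
Z(G^i)&=\tr(T_1AT_2B),& Z(H)&=\tr(T_1A'T_2B'),\\
Z(G)&=\tr(T_1A'T_2B),& Z(H^i)&=\tr(T_1AT_2B').
\end{align*}
None of $A,A',B,B'$ involves a coupling that appears in $T_1$ or $T_2$. So \eqref{eq:local} follows from Lemma~\ref{lem:two}.

\subsection{Completing the proof}
The graphs $H$ and $H^i$ have $O(wb)$ edges. By Lemma~\ref{lem:basic} and \eqref{eq:small},
\begin{equation}\label{eq:conc}
\E\bigl|Y(w,b)-\E Y(w,b)\bigr|\le C\sqrt{wb}\le Cb\,\eps(w).
\end{equation}

The variable $Y(w,b)$ is defined for every length $b\ge1$. Cutting between two consecutive rows deletes $2(w+1)$ edges from each of $H$ and $H^i$. Hence $b\mapsto\E Y(w,b)$ satisfies the hypothesis of Lemma~\ref{lem:fekete} with $\eta=4\beta(w+1)$. So there is a number $\kappa(w)$ such that
\begin{equation}\label{eq:kw}
|\E Y(w,b)-\kappa(w)b|\le4\beta(w+1)\quad\text{for all }b\ge1 .
\end{equation}

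Now let $w'\ge w$. The disjoint union of two strips of width $w'$ has a gap of width $w$, formed by the $w+1$ columns of each strip that are nearest to the facing columns. Applying \eqref{eq:local} to this graph gives
\[
|\E Y(w',b)-\E Y(w,b)|\le Cb\,\eps(w)\quad\text{for all }b\ge w^2 .
\]
Divide by $b$ and let $b\to\infty$. We get $|\kappa(w')-\kappa(w)|\le C\eps(w)$ for all $w'\ge w\ge16$. Therefore $\kappa(w)$ converges to a limit $\kappa_i$, and
\begin{equation}\label{eq:klim}
|\kappa(w)-\kappa_i|\le C\eps(w).
\end{equation}
Theorem~\ref{thm:gap} follows by combining \eqref{eq:local}, \eqref{eq:conc}, \eqref{eq:kw} and \eqref{eq:klim}, and using \eqref{eq:small} to absorb the error in \eqref{eq:kw}.\qed

\section{The case of rectangles}\label{sec:rect}
We now prove the results of Subsection~\ref{sub:results}. Define
\[
\tau_\fr:=-\tfrac12\kappa_\per,\qquad\tau_\per:=0,\qquad\tau_\fix:=\tau_\fr+\tfrac12\kappa_\fix .
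\]
Then $\kappa_i=2(\tau_i-\tau_\fr)$ for $i\in\{\per,\fix\}$. Given $a,b\ge256$, put $n:=\min\{a,b\}$ and $w:=\lfloor\sqrt n\rfloor$. Then $16\le w\le\sqrt n$, $2w+2\le n$ and $\eps(w)\le2\eps(n)$.

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $G$ be the $a\times b$ rectangle with free horizontal condition and vertical condition $j$. Let $S_1$ consist of its last $w+1$ columns and $S_2$ of its first $w+1$ columns. The facing columns are then columns $a$ and $1$ of the rectangle. The only exceptional edges are those that the vertical condition attaches to the $2w$ columns of $S_1\cup S_2$ that are not outer columns. There are at most $4w$ of them, so $G$ has a gap.

For $i\in\{\per,\fix\}$ we have $Z(G^i)=Z^{i,j}_{a,b}$, and Theorem~\ref{thm:gap} gives
\[
\E\bigl|\log Z^{i,j}_{a,b}-\log Z^{\fr,j}_{a,b}-2(\tau_i-\tau_\fr)b\bigr|\le Cb\,\eps(n).
\]
For $i=\fr$ this is trivial. Interchanging rows and columns, we get in the same way
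\[
\E\bigl|\log Z^{\fr,j}_{a,b}-\log Z^{\fr,\fr}_{a,b}-2(\tau_j-\tau_\fr)a\bigr|\le Ca\,\eps(n).
\]
Adding the two bounds proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:sample}, it is enough to treat $i=j=\fr$. Let $x\ge a$. The disjoint union $G$ of two free $x\times b$ rectangles has a gap of width $w$ and length $b$ for which $G^\per$ is the free $2x\times b$ rectangle. By Theorem~\ref{thm:gap},
\[
|P(2x,b)-2P(x,b)+2\tau_\fr b|\le Cb\,\eps(n).
\]
In terms of $f(x):=P(x,b)-2\tau_\fr b$, this reads $|f(2x)-2f(x)|\le Cb\,\eps(n)$. Apply it with $x=2^{l-1}a$, divide by $2^l$, and sum over $l=1,\ldots,k$. We obtain $|2^{-k}f(2^ka)-f(a)|\le Cb\,\eps(n)$. Letting $k\to\infty$ and recalling \eqref{eq:psi},
\begin{equation}\label{eq:half}
P(a,b)=a\psi(b)+2\tau_\fr b+O(b\,\eps(n)).
\end{equation}
Divide \eqref{eq:half} by $b$ and let $b\to\infty$ with $a$ fixed. Since $P(a,b)/b\to\psi(a)$ and $\psi(b)/b\to p$, we get
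\[
\psi(a)=pa+2\tau_\fr+O(\eps(a))\quad\text{for all }a\ge256 .
\]
Use this with $b$ in place of $a$ and substitute it into \eqref{eq:half}. The result is
\[
P(a,b)=pab+2\tau_\fr(a+b)+O\bigl((a+b)\eps(n)\bigr),
\]
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tau}]
Take $i=\per$ in Section~\ref{sec:gap}, and pass from $H$ to $H^\per$ by adding the $b$ edges one at a time. Just before an edge is added, its endpoints have degree at most three. By Lemma~\ref{lem:gain},
\[
\gamma b\le\E Y(w,b)\le b\,\E\log\cosh(\beta J_0).
\]
By \eqref{eq:kw} and \eqref{eq:klim}, it follows that $\gamma\le\kappa_\per\le\E\log\cosh(\beta J_0)$. It remains to recall that $\tau_\fr=-\kappa_\per/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
Let $k\le2|I|$ be the number of pairs of neighboring points in $I$. Then $|\Lambda|=|I|L^2$ and $|\partial\Lambda|=(4|I|-2k)L$.

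Start from the disjoint union of the $|I|$ squares, and join the $k$ pairs of neighboring squares one after another. Before each step the current graph has a gap of width $\lfloor\sqrt L\rfloor$ and length $L$ between the two squares about to be joined. By Theorems~\ref{thm:main} and~\ref{thm:gap},
\[
\E\log Z(\Lambda)=|I|(pL^2+4\tau_\fr L)-2k\tau_\fr L+O(|I|L\,\eps(L)).
\]
The main term equals $p|\Lambda|+\tau_\fr|\partial\Lambda|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a82} M.~Aizenman, \emph{Geometric analysis of $\varphi^4$ fields and Ising models. Parts I and II}, Comm. Math. Phys. \textbf{86} (1982), 1--48.

\bibitem{vdb93} J.~van den Berg, \emph{A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet}, Comm. Math. Phys. \textbf{152} (1993), 161--166.

\bibitem{blm13} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, Oxford, 2013.

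\bibitem{bk89} R.~M. Burton and M.~Keane, \emph{Density and uniqueness in percolation}, Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem{chk04} I.~A. Campbell, A.~K. Hartmann, and H.~G. Katzgraber, \emph{Energy size effects of two-dimensional Ising spin glasses}, Phys. Rev. B \textbf{70} (2004), 054429.

\bibitem{cgp04} P.~Contucci, C.~Giardin\`a, and J.~Pul\'e, \emph{Thermodynamic limit for finite dimensional classical and quantum disordered systems}, Rev. Math. Phys. \textbf{16} (2004), 629--638.

\bibitem{cg04} P.~Contucci and S.~Graffi, \emph{On the surface pressure for the Edwards--Anderson model}, Comm. Math. Phys. \textbf{248} (2004), 207--216.

\bibitem{cmn06} P.~Contucci, S.~Morita, and H.~Nishimori, \emph{Surface terms on the Nishimori line of the Gaussian Edwards--Anderson model}, J. Stat. Phys. \textbf{122} (2006), 303--312.

\bibitem{ea75} S.~F. Edwards and P.~W. Anderson, \emph{Theory of spin glasses}, J. Phys. F \textbf{5} (1975), 965--974.

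\bibitem{fc77} M.~E. Fisher and G.~Caginalp, \emph{Wall and boundary free energies. I. Ferromagnetic scalar spin systems}, Comm. Math. Phys. \textbf{56} (1977), 11--56.

\bibitem{ghs70} R.~B. Griffiths, C.~A. Hurst, and S.~Sherman, \emph{Concavity of magnetization of an Ising ferromagnet in a positive external field}, J. Math. Phys. \textbf{11} (1970), 790--795.

\bibitem{h01} J.~Houdayer, \emph{A cluster Monte Carlo algorithm for 2-dimensional spin glasses}, Eur. Phys. J. B \textbf{22} (2001), 479--484.

\bibitem{ns92} C.~M. Newman and D.~L. Stein, \emph{Multiple states and thermodynamic limits in short-ranged Ising spin-glass models}, Phys. Rev. B \textbf{46} (1992), 973--982.

\bibitem{ns01} C.~M. Newman and D.~L. Stein, \emph{Are there incongruent ground states in 2D Edwards--Anderson spin glasses?}, Comm. Math. Phys. \textbf{224} (2001), 205--218.

\bibitem{s05} S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

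\bibitem{wzc26} H.~Wang, K.~Zhu, and M.~Chueng, \emph{Boundary free energies in disordered Ising models} (2026), arXiv:2607.18326.

\bibitem{wa90} J.~Wehr and M.~Aizenman, \emph{Fluctuations of extensive functions of quenched random couplings}, J. Stat. Phys. \textbf{60} (1990), 287--306.

\end{thebibliography}

\end{document}
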